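\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\title{A short construction of many minimal\\ non-potentially closed sets.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\boraone}{{\bf\Sigma}^{0}_{1}}
\newcommand{\Card}{\mbox{\rm Card}}
\newcommand{\pf}{\noindent {\bf Proof.} }
\newcommand{\eop}{\hfill{$\square$}\bigskip}
\newcommand{\sect}[1]{\bigskip\noindent {\Large\bf #1}\bigskip}

\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\maketitle

\noindent {\footnotesize {\bf Abstract.} Lecomte proved that there is a perfect
antichain of minimal non-potentially closed Borel subsets of the plane, and that
such antichains exist among graphs and among orders. We give a short proof of these
results, using new examples. They are orientations of the Hamming graph on the
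Cantor space. Each of them embeds into every infinite-dimensional face of the cube,
which gives the minimality, and they are told apart by a frequency. The deepest
tool needed is Lusin's separation theorem.}\bigskip

\sect{1 Introduction.}

Our descriptive set theoretic notation is that of [K]. We are concerned with the
following notion.

\begin{defi} (Louveau) A Borel subset $A$ of a product $X\times Y$ of Polish spaces
is {\rm potentially closed} if it becomes closed after the topologies of $X$ and $Y$
are replaced with suitable finer Polish topologies.\end{defi}

\noindent $\bullet$ Given Borel sets $A\subseteq X\times Y$ and
$A'\subseteq X'\times Y'$, write $A\leq^r_cA'$ if
$$A=(u\times v)^{-1}(A')$$
for some continuous maps $u:X\to X'$ and $v:Y\to Y'$. We replace $c$ with $B$ when
the maps are only required to be Borel, and $\leq$ with $\sqsubseteq$ when they must
be one-to-one. We drop the letter $r$ when $X=Y$, $X'=Y'$ and $u=v$; we then say
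that $u$ {\it reduces} $A$ to $A'$. This defines eight quasi-orders.

If $\leq$ is one of them, a non-potentially closed Borel set $A$ is
{\it $\leq$-minimal} if $A\leq A'$ holds for every non-potentially closed Borel set
$A'\leq A$. An antichain $(A_\alpha)_{\alpha\in 2^\omega}$ is {\it perfect} if it is
indexed injectively and some Borel code for $A_\alpha$ depends continuously on
$\alpha$. The class of differences of two open sets is denoted by
$D_2(\boraone)$.\bigskip

\noindent $\bullet$ The main result of [L1] is its Theorem 5, stated there for
$\leq^r_c$ and extended to the other quasi-orders in a remark.

\begin{thm}\label{main} (Lecomte) There are $D_2(\boraone)$ sets
$A_\alpha\subseteq 2^\omega\times 2^\omega$, for $\alpha\in 2^\omega$, which form a
perfect antichain of minimal non-potentially closed sets, for each of the eight
quasi-orders.\end{thm}

Its application to structures is Theorem 6 in [L1].

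\begin{thm}\label{struct} (Lecomte) Consider any one of the following classes:
directed graphs, graphs, oriented graphs, quasi-orders, strict quasi-orders, partial
orders, strict partial orders. It contains $D_2(\boraone)$ relations $R_\alpha$ on
$2^\omega\times 2$, for $\alpha\in 2^\omega$, which form a perfect antichain of
minimal non-potentially closed sets, for each of $\leq_B$, $\sqsubseteq_B$, $\leq_c$
and $\sqsubseteq_c$.\end{thm}

The purpose of this note is to give a short and complete proof of these two
theorems.\bigskip

\noindent $\bullet$ Let $\Card(s)$ be the number of ones in $s\in 2^{<\omega}$. The
examples in [L1] have the form
$$A^S:=\{(s0x,s1x)\mid s\in 2^{<\omega},\ \Card(s)\in S,\ x\in 2^\omega\},$$
where $S\subseteq\omega$. The proof of their minimality uses the dichotomy of
Kechris, Solecki and Todor\v cevi\'c [K-S-T], the Gandy-Harrington topology, the
Jankov-von Neumann theorem, and a Cantor scheme built along spanning trees of finite
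cubes. Their incomparability is proved by a Baire category argument and an analysis
of the subwords of certain sequences. Lecomte and Miller [L-M] went on to show that
the non-potentially closed sets have no antichain basis. The later papers [L2] and
[L-Z] refer to [L1] for the antichain of minimal sets.\bigskip

\noindent $\bullet$ We change the examples. Instead of using $\Card(s)$ to decide
whether the edge $\{s0x,s1x\}$ is present, we keep all the edges and use $\Card(s)$
to decide their direction. All the examples then have the same underlying graph, the
Hamming graph, and this shortens both halves of the proof.\smallskip

\noindent - For the minimality, the only Cantor scheme needed does not involve the
parameter $\alpha$. It finds a face of the cube, and the example is embedded into
this face by an explicit map. Running the scheme in the fibre product of the two
reduction maps makes uniformization unnecessary.\smallskip

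\noindent - For the incomparability, an injective reduction must send squares to
squares. This determines it on the finitely supported sequences, and shows that it
preserves a frequency, up to the symmetry $d\mapsto 1-d$.\bigskip

\noindent $\bullet$ Several ingredients are borrowed. The use of $\Card(s)$, and the
observation that the two maps of a continuous reduction coincide (in
Corollary~\ref{inv}), come from [L1]. So do the sequences built from the $2$-adic
valuation and the passage from $2^\omega$ to $2^\omega\times 2$, both credited there
to Louveau. Lemma~\ref{face} is a version, with a continuous section, of Zapletal's
dichotomy for the ideal of Silver forcing (see [Z], and also [G-G]); Theorem 32 in
[L1] is a related statement. The argument with squares is standard for finite
hypercubes, and commutation relations are also the obstruction used in [L1]. All the
steps are proved below. We quote only the closure properties of analytic sets, the
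Baire category theorem, the Baire property of Borel sets, and the following two facts
(see Sections 13--15 in [K]).\smallskip

\noindent - Countably many Borel subsets of a Polish space can be made clopen, and a
Borel map between Polish spaces can be made continuous, by passing to a finer Polish
topology. Any finer Polish topology has the same Borel sets as the original
one.\smallskip

\noindent - (Lusin) If two analytic subsets of a Polish space are disjoint, then some
Borel set contains the first one and misses the second one.\bigskip

\noindent $\bullet$ Here is the plan.\smallskip

\noindent - Section 2 defines the examples and computes their complexity.\smallskip

\noindent - Section 3 shows that they are minimal.\smallskip

\noindent - Section 4 compares them, and completes the proofs of Theorems \ref{main}
and \ref{struct}.

\sect{2 Some orientations of the Hamming graph.}

We will use potential closedness through the following well-known reformulation.

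\begin{lem}\label{rect} A Borel set $A\subseteq X\times Y$ is potentially closed if
and only if its complement is a countable union of Borel rectangles.\end{lem}

\pf A finer Polish topology has a countable basis made of Borel sets. Conversely, the
sides of countably many Borel rectangles can be made open.\eop

In particular, being potentially closed passes downwards along $\leq^r_B$, and is not
affected by refining the Polish topologies.\bigskip

\noindent {\bf Notation.} We add elements of $2^\omega$ coordinatewise modulo $2$.
The sequence $e_k$ has a single one, at coordinate $k$. We write $x\lceil k$ for the
first $k$ terms of $x$, $N_s$ for the set of $x\in 2^\omega$ extending $s$, and
$\Delta$ for the diagonal of $2^\omega$. The points $x+e_k$ are the {\it neighbours}
of $x$. A subset of $2^\omega$ is {\it independent} if no two of its points are
neighbours.\bigskip

\noindent $\bullet$ For $j\geq 1$, let $\nu(j)$ be the largest $n$ such that $2^n$
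divides $j$. For $\alpha\in 2^\omega$ and $j\in\omega$, we put
$T_\alpha(j):=\alpha\big(\nu(j+1)\big)$. Our examples are the sets
$$H_\alpha:=\big\{(x,x+e_k)\mid x\in 2^\omega,\ k\in\omega,\
x(k)=T_\alpha\big(\Card(x\lceil k)\big)\big\}.$$
As $x$ and $x+e_k$ agree below $k$ and differ at $k$, exactly one of $(x,x+e_k)$ and
$(x+e_k,x)$ is in $H_\alpha$. The inverse relation $H_\alpha^{-1}$ is $H_{1-\alpha}$.

\begin{lem}\label{basic} (a) We have $\overline{H_\alpha}\setminus H_\alpha=\Delta$.
The set $H_\alpha$ is $D_2(\boraone)$, with a code depending continuously on
$\alpha$.\smallskip

\noindent (b) The set $H_\alpha$ is not potentially closed.\end{lem}

\pf (a) The complement of $H_\alpha\cup\Delta$ is the union $U_\alpha$ of the
following basic open sets: the $N_s\times N_t$ such that $s,t$ have the same length
and differ in at least two coordinates, and the
$N_{s\varepsilon}\times N_{s(1-\varepsilon)}$ such that
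$\varepsilon\neq T_\alpha\big(\Card(s)\big)$. Whether a given basic set is in this
list depends on at most one coordinate of $\alpha$. So
$H_\alpha=(\neg\Delta)\setminus U_\alpha$ is $D_2(\boraone)$, continuously in the
codes, and $H_\alpha\cup\Delta$ is closed. Finally, $x+e_k$ tends to $x$, so
$\Delta\subseteq\overline{H_\alpha}$.\bigskip

\noindent (b) Otherwise $\neg H_\alpha=\bigcup_nB_n\times B'_n$, with $B_n,B'_n$
Borel. The sets $B_n\cap B'_n$ are independent and cover $2^\omega$. One of them, say
$B$, is comeager in some $N_s$. The translation by $e_{|s|}$ is a homeomorphism of
$N_s$, so $B$ meets $B+e_{|s|}$. This contradicts the independence of $B$.\eop

\sect{3 The minimality.}

We call a subset of $2^\omega$ {\it small} if it is covered by countably many
independent Borel sets. The small sets form a $\sigma$-ideal. A {\it face} is a set
of the form
$$\{x\in 2^\omega\mid x(i)=z(i)\mbox{ for each }i\notin K\},$$
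where $z\in 2^\omega$ and $K\subseteq\omega$ is infinite.

\begin{lem}\label{step} If $P\subseteq 2^\omega$ is analytic and not small, then
$P\cap(P+e_k)$ is not small, for infinitely many $k$.\end{lem}

\pf First, any independent analytic set $Q$ is small. Indeed, Lusin's theorem gives a
Borel set $B\supseteq Q$ missing $\bigcup_k(Q+e_k)$, and
$B\setminus\bigcup_k(B+e_k)$ is an independent Borel set containing $Q$.

Now suppose that $P\cap(P+e_k)$ is small for each $k\geq l$, and cover these sets
with one small Borel set $M$. For $s\in 2^l$, the analytic set
$(P\setminus M)\cap N_s$ is independent, since two neighbours in $N_s$ differ at a
coordinate $k\geq l$. So these sets are small, and so is $P$.\eop

\begin{lem}\label{face} Let $Z$ be a Polish space, and $\pi:Z\to 2^\omega$ be a
continuous map whose range is not small. Then there are a face $C$ and a continuous
map $g:C\to Z$ such that $\pi\circ g$ is the identity of $C$.\end{lem}

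\pf Fix a complete compatible metric on $Z$. We construct integers $k_0<k_1<\ldots$
and closed sets $Z_s\subseteq Z$, for $s\in 2^{<\omega}$, such that, with
$a_s:=\sum_{i<|s|}s(i)e_{k_i}$,
$$\begin{array}{ll}
(i) & Z_{s\varepsilon}\subseteq Z_s\mbox{ and }
\mbox{diam}(Z_{s\varepsilon})\leq 2^{-|s|},\\[3pt]
(ii) & P_n:=\bigcap_{s\in 2^n}\big(\pi[Z_s]+a_s\big)\mbox{ is not small.}
\end{array}$$
$\bullet$ We start with $Z_\emptyset:=Z$. Once the analytic set $P_n$ is obtained,
Lemma \ref{step} gives $k_n$, larger than the previous $k_i$'s, such that
$$P_n\cap(P_n+e_{k_n})=\bigcap_{s\in 2^{n+1}}\big(\pi[Z_{s\lceil n}]+a_s\big)$$
is not small. Cover $Z$ with closed sets $F_0,F_1,\ldots$ of diameter at most
$2^{-n}$. The displayed set is the union, over the countably many maps
$\phi:2^{n+1}\to\omega$, of the sets
$$\bigcap_{s\in 2^{n+1}}\big(\pi[Z_{s\lceil n}\cap F_{\phi(s)}]+a_s\big).$$
We choose $\phi$ for which this set is not small, and put
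$Z_s:=Z_{s\lceil n}\cap F_{\phi(s)}$ for $s\in 2^{n+1}$.\bigskip

\noindent $\bullet$ The $Z_s$'s are nonempty by (ii), so
$\{\gamma(x)\}:=\bigcap_nZ_{x\lceil n}$ defines a continuous map
$\gamma:2^\omega\to Z$. Pick $p_n\in P_n$. For each $x$, the point
$p_n+a_{x\lceil n}$ is in $\pi[Z_{x\lceil n}]$, and therefore tends to
$\pi\big(\gamma(x)\big)$. The case $x=0^\infty$ shows that $(p_n)$ has a limit $z$.
Thus
$$\pi\big(\gamma(x)\big)=z+\sum_nx(n)e_{k_n}.$$
So $\pi\circ\gamma$ is a homeomorphism onto a face $C$, and
$g:=\gamma\circ(\pi\circ\gamma)^{-1}$ is as required.\eop

\begin{lem}\label{self} For each face $C$, there is a continuous injection
$h:2^\omega\to C$ which reduces $H_\alpha$ to itself, for every $\alpha$.\end{lem}

\pf Let $z$ and $K$ define $C$, with $z$ vanishing on $K$. Cut $K$ into consecutive
blocks $K_0,K_1,\ldots$, where $K_n$ has $2^{n+1}$ elements, and put
$m_n:=\max K_n$. For $n=0,1,\ldots$ in turn, change $z$ to $1$ at some of the
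$2^{n+1}-1$ points of $K_n\setminus\{m_n\}$, so that $c_n:=\Card(z\lceil m_n)$
becomes a multiple of $2^{n+1}$. Later changes do not affect $c_n$. With the
resulting $z$, we set
$$h(x):=z+\sum_nx(n)e_{m_n}.$$
This is a continuous injection into $C$, and $h(x),h(y)$ are neighbours exactly when
$x,y$ are. It remains to check the directions. Fix $x$ and $n$, and put
$j:=\Card(x\lceil n)$. Then
$$h(x+e_n)=h(x)+e_{m_n},\qquad h(x)(m_n)=x(n),\qquad
\Card\big(h(x)\lceil m_n\big)=c_n+j.$$
As $0<j+1<2^{n+1}$, we have $\nu(c_n+j+1)=\nu(j+1)$, so that
$T_\alpha(c_n+j)=T_\alpha(j)$. Thus $(x,x+e_n)\in H_\alpha$ if and only if
$\big(h(x),h(x+e_n)\big)\in H_\alpha$.\eop

\begin{thm}\label{min} Let $X,Y$ be Polish spaces, and $u:X\to 2^\omega$,
$v:Y\to 2^\omega$ be Borel maps such that $A:=(u\times v)^{-1}(H_\alpha)$ is not
potentially closed. Then there are continuous maps $u':2^\omega\to X$ and
$v':2^\omega\to Y$, and an injection $h$ reducing $H_\alpha$ to itself, such that
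$$u\circ u'=v\circ v'=h.$$
In particular, $H_\alpha$ is minimal for each of the eight quasi-orders.\end{thm}

\pf Refining the topologies, we may assume that $u$ and $v$ are continuous. Consider
the closed set
$$Z:=\{(x,y)\in X\times Y\mid u(x)=v(y)\},$$
and define $\pi:Z\to 2^\omega$ by $\pi(x,y):=u(x)$. Note that
$A\cup Z=(u\times v)^{-1}(H_\alpha\cup\Delta)$ is closed.\bigskip

\noindent $\bullet$ Suppose that $\pi[Z]$ is covered by independent Borel sets $B_n$.
The rectangles $u^{-1}(B_n)\times v^{-1}(B_n)$ then cover $Z$ and miss $A$. So
$\neg A$ is the union of these rectangles and of the open set $\neg(A\cup Z)$, which
contradicts Lemma \ref{rect}.\bigskip

\noindent $\bullet$ Thus $\pi[Z]$ is not small. Lemma \ref{face} gives $C$ and
$g:C\to Z$, and Lemma \ref{self} gives $h:2^\omega\to C$. We take for $u'$ and $v'$
the two coordinates of $g\circ h$. Then $u\circ u'=v\circ v'=\pi\circ g\circ h=h$.
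\bigskip

\noindent $\bullet$ It follows that $u',v'$ are one-to-one and that
$(u'\times v')^{-1}(A)=(h\times h)^{-1}(H_\alpha)=H_\alpha$. So
$H_\alpha\sqsubseteq^r_cA$. If $X=Y$ and $u=v$, then $u'$ alone reduces $H_\alpha$ to
$A$, so $H_\alpha\sqsubseteq_cA$. With Lemma \ref{basic}.(b), this gives the last
assertion.\eop

\noindent {\bf Remark.} The same proof applies to the sets $A^S$ shown to be minimal
in Lemma 20 of [L1]. The hypothesis there is that for each $n$ there is $k$ such that
any $k+1$ consecutive natural numbers include some $c$ with
$c+j\in S\Leftrightarrow j\in S$ for all $j\leq n$. In Lemma \ref{self}, it suffices
to give $k+1$ elements to $K_n$ and to make $c_n$ such a number.

\sect{4 The perfect antichains.}

\noindent {\bf Notation.} We put $d(\alpha):=\sum_i\alpha(i)2^{-i-1}$, so that
$d(1-\alpha)=1-d(\alpha)$. This number is the frequency of the ones in $T_\alpha$.
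Indeed, among $2^n$ consecutive positive integers, exactly $2^{n-i-1}$ have valuation
$i$, for each $i<n$, and only one integer is left. So, for any interval
$I\subseteq\omega$ with $2^n$ elements,
$$\Big|\,d(\alpha)-2^{-n}\sum_{j\in I}T_\alpha(j)\,\Big|\leq 2^{-n}.\leqno{(*)}$$

\begin{lem}\label{rigid} If an injection $u:2^\omega\to 2^\omega$ reduces $H_\alpha$
to $H_\beta$, then $d(\alpha)\in\{d(\beta),1-d(\beta)\}$.\end{lem}

\pf The map $u$ sends neighbours to neighbours. So, with $z:=u(0^\infty)$, there is
an injection $q:\omega\to\omega$ such that $u(e_k)=z+e_{q(k)}$.\bigskip

\noindent $\bullet$ We put $e_F:=\sum_{k\in F}e_k$ for $F\subseteq\omega$ finite, and
check that $u(e_F)=z+e_{q[F]}$, by induction on the size of $F$. This is known if $F$
has at most one element. Otherwise, take $k\neq l$ in $F$ and put
$w:=u(e_{F\setminus\{k,l\}})$. By the induction hypothesis, $u(e_F)$ is a neighbour
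of both $w+e_{q(k)}$ and $w+e_{q(l)}$. Their only common neighbours are $w$ and
$w+e_{q(k)}+e_{q(l)}=z+e_{q[F]}$, and the injectivity of $u$ excludes $w$.\bigskip

\noindent $\bullet$ Choose $k_0<k_1<\ldots$ such that $q(k_i)$ increases with $i$ and
$z\big(q(k_i)\big)$ has a constant value $\varepsilon$. Fix $n$, and put
$k:=k_{2^n}$ and $c:=\Card\big(z\lceil q(k)\big)$. For $j<2^n$, the point
$x_j:=\sum_{i<j}e_{k_i}$ satisfies
$$\begin{array}{ll}
x_j(k)=0, & \Card(x_j\lceil k)=j,\\[3pt]
u(x_j)\big(q(k)\big)=\varepsilon,\quad &
\Card\big(u(x_j)\lceil q(k)\big)=c+(-1)^\varepsilon j,
\end{array}$$
and $u(x_j+e_k)=u(x_j)+e_{q(k)}$. Applying the reduction to the pair
$(x_j,x_j+e_k)$, we get
$$T_\alpha(j)=0\ \Leftrightarrow\ T_\beta\big(c+(-1)^\varepsilon j\big)=\varepsilon.$$
In other words, $T_\alpha(j)=T_\beta(c+j)$ if $\varepsilon=0$, and
$T_\alpha(j)=1-T_\beta(c-j)$ if $\varepsilon=1$. We average over $j<2^n$, use $(*)$,
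and let $n$ tend to infinity. This gives $d(\alpha)=d(\beta)$ in the first case, and
$d(\alpha)=1-d(\beta)$ in the second one.\eop

\begin{cor}\label{inv} If $H_\alpha\leq^r_BH_\beta$, then
$d(\beta)\in\{d(\alpha),1-d(\alpha)\}$.\end{cor}

\pf By Lemma \ref{basic}.(b) and Theorem \ref{min}, there are continuous injections
$u,v$ with $H_\beta=(u\times v)^{-1}(H_\alpha)$. By continuity, $u\times v$ sends
$\overline{H_\beta}\setminus H_\beta$ into $\overline{H_\alpha}\setminus H_\alpha$.
Both sets are equal to $\Delta$, so $u=v$ and Lemma \ref{rigid} applies.\eop

\noindent {\bf Proof of Theorem \ref{main}.} We put
$\alpha^*:=\big(0,\alpha(0),0,\alpha(1),\ldots\big)$ and $A_\alpha:=H_{\alpha^*}$.
These sets are $D_2(\boraone)$, continuously in the codes, by Lemma \ref{basic}, and
minimal by Theorem \ref{min}. The map
$\alpha\mapsto d(\alpha^*)=\sum_i\alpha(i)4^{-i-1}$ is one-to-one, with values in
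$[0,1/3]$. As $A_\beta^{-1}=H_{1-\beta^*}$, Corollary \ref{inv} gives
$$\big(A_\alpha\leq^r_BA_\beta\ \mbox{ or }\ A_\alpha\leq^r_BA_\beta^{-1}\big)\
\Rightarrow\ \alpha=\beta.\leqno{(**)}$$
Each of the eight quasi-orders is contained in $\leq^r_B$, so we have an antichain
for all of them.\eop

\noindent {\bf Proof of Theorem \ref{struct}.} A relation $R$ on $2^\omega\times 2$
is determined by its four blocks
$R^{ij}:=\big\{(x,y)\mid\big((x,i),(y,j)\big)\in R\big\}$. We put
$R_\alpha^{01}:=A_\alpha$, and choose the other blocks according to one fixed line of
the following table.
$$\begin{array}{c|c|l}
R_\alpha^{00}=R_\alpha^{11} & R_\alpha^{10} & R_\alpha\mbox{ is}\\ \hline
\emptyset & \emptyset & \mbox{a strict partial order}\\
\Delta & \emptyset & \mbox{a partial order}\\
\emptyset & A_\alpha^{-1} & \mbox{a graph}
\end{array}$$
This covers the seven classes, since a partial order is a quasi-order, and a strict
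partial order is a strict quasi-order, an oriented graph and a directed graph. The
relation $R_\alpha$ is $D_2(\boraone)$, continuously in the codes, because its blocks
are. It is not potentially closed since $A_\alpha\leq^r_cR_\alpha$.\bigskip

\noindent $\bullet$ For the minimality, let $f:X\to 2^\omega\times 2$ be a Borel
reduction of a non-potentially closed relation $R$ to $R_\alpha$. We show that
$R_\alpha\sqsubseteq_cR$. We may assume that $f$ is continuous. Put
$X_i:=f^{-1}(2^\omega\times\{i\})$, and let $u_i:X_i\to 2^\omega$ be the first
coordinate of $f$ on the clopen set $X_i$. The sets $R\cap X_i^2$ are closed, and
$R\cap(X_1\times X_0)$ is either empty or the inverse of
$$R\cap(X_0\times X_1)=(u_0\times u_1)^{-1}(A_\alpha).$$
So this last set is not potentially closed, by Lemma \ref{rect}. Theorem \ref{min}
gives continuous maps $u'_i:2^\omega\to X_i$ and an injection $h$, reducing
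$A_\alpha$ to itself, with $u_i\circ u'_i=h$. The map $g(x,i):=u'_i(x)$ is
continuous, and $f\big(g(x,i)\big)=\big(h(x),i\big)$. As $h$ is one-to-one and
reduces each block of $R_\alpha$ to itself, $g$ is one-to-one and reduces $R_\alpha$
to $R$.\bigskip

\noindent $\bullet$ For the incomparability, assume that $R_\beta\leq_BR_\alpha$. The
previous point gives a continuous reduction $g$ of $R_\alpha$ to $R_\beta$. If $m$ is
large enough, then the second coordinate of $g$ has a constant value $i$ on
$N_{0^m}\times\{0\}$, and a constant value $j$ on $N_{0^m}\times\{1\}$. The map
$x\mapsto 0^mx$ reduces $A_\alpha$ to itself, so the first coordinates of
$x\mapsto g(0^mx,0)$ and $y\mapsto g(0^my,1)$ witness $A_\alpha\leq^r_cR_\beta^{ij}$.
As $A_\alpha$ is not closed, the block $R_\beta^{ij}$ is $A_\beta$ or $A_\beta^{-1}$.
Thus $\alpha=\beta$, by $(**)$.\eop

\sect{5 References.}

\noindent [G-G]\ \ M. Gaspar and S. Geschke, {\it Borel chromatic numbers of closed
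graphs and forcing with uniform trees,} arXiv:2208.06914

\noindent [K]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory,}
Springer-Verlag, 1995

\noindent [K-S-T]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, {\it Borel
chromatic numbers,} Adv. Math. 141 (1999), 1-44

\noindent [L1]\ \ D. Lecomte, {\it On minimal non-potentially closed subsets of the
plane,} Topology Appl. 154, 1 (2007), 241-262; arXiv:0710.0152

\noindent [L2]\ \ D. Lecomte, {\it Acyclicity and reduction,} arXiv:1607.04010

\noindent [L-M]\ \ D. Lecomte and B. D. Miller, {\it Basis theorems for
non-potentially closed sets and graphs of uncountable Borel chromatic number,}
J. Math. Log. 8 (2008), 121-162

\noindent [L-Z]\ \ D. Lecomte and M. Zelen\'y, {\it Analytic digraphs of uncountable
Borel chromatic number under injective definable homomorphism,} arXiv:1811.04738

\noindent [Z]\ \ J. Zapletal, {\it Descriptive set theory and definable forcing,}
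Mem. Amer. Math. Soc. 167 (2004), no. 793

\end{document}
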